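\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Leb}{\mathscr{L}}
\newcommand{\dvg}{\operatorname{div}}

\title[Shear flows and measure-preserving selections]{On shear flows without a measure-preserving \\ selection of characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Pappalettera's theorem that a divergence-free field in $C^k([0,T],C^\alpha(\T^d,\R^d))$, $d\geq2$, need not have a measure-preserving selection of characteristics. One explicit sequence of shear flows works for all $k\in\N$ and $\alpha\in(0,1)$ at once.
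\end{abstract}

\maketitle

\section{Introduction}

Fix $d\geq2$ and $T>0$. Write $\T:=\R/\Z$, and let $\Leb^d$, or $|\cdot|$, be the Lebesgue measure on $\T^d$. The characteristics of a continuous, divergence-free field $u:[0,T]\times\T^d\to\R^d$ are the solutions of
\begin{align}\label{eq:ODE}
X(t,x)=x+\int_0^t u(s,X(s,x))\,ds,\qquad t\in[0,T].
\end{align}
At least one characteristic leaves each point $x$. For smooth $u$ there is only one, and by Liouville's theorem the maps $X_t:=X(t,\cdot)$ preserve $\Leb^d$. For rough $u$ there may be many, and one can ask whether some choice among them retains Liouville's property.

\begin{definition}
A map $X:[0,T]\times\T^d\to\T^d$ is a measurable selection of characteristics of $u$ if:
\begin{itemize}
\item[($i$)] each $X_t$ is Lebesgue measurable;
\item[($ii$)] $X(\cdot,x)$ solves \eqref{eq:ODE} for almost every $x\in\T^d$.
\end{itemize}
The selection is measure-preserving if $(X_t)_\sharp\Leb^d=\Leb^d$ for all $t\in[0,T]$.
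\end{definition}

Measure-preserving selections exist when $u\in L^1_tW^{1,1}_x$, by DiPerna and Lions \cite{DL89}, and when $u\in L^1_tBV_x$, by Ambrosio \cite{Amb04}. For fields that are merely bounded, Kneuss and Neves \cite{KN18} gave counterexamples to existence and uniqueness of measure-preserving flows. Pitcho \cite{Pit26} proved that Depauw's discontinuous field \cite{Dep03} has a unique incompressible measure on its integral curves, and that this measure is not induced by a map.

The H\"older case was settled by Pappalettera \cite[Theorem 1.2]{Pap23}, who found for each $k\in\N$ and $\alpha\in(0,1)$ a divergence-free field in $C^k_tC^\alpha_x$ with no measure-preserving selection. His proof builds a two-to-one map acting on binary digits and realises it by Depauw's rotating cells. It then regularises the cells using a stream function of Elgindi and Zlato\v{s} \cite{EZ19} and their estimates on the periods of its orbits.

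The purpose of this note is to give a simpler proof. The field we obtain does not depend on $k$ or $\alpha$.

\begin{thm}\label{thm:main}
There is a divergence-free field $u$, smooth on $(0,T]\times\T^d$ and belonging to $C^k([0,T],C^\alpha(\T^d,\R^d))$ for all $k\in\N$ and $\alpha\in(0,1)$, that has no measure-preserving selection of characteristics.
\end{thm}

The idea is as follows. Consider two phases $a,b\in\T$ moving according to
\begin{align*}
\dot a=\dot b=s(b-a),
\end{align*}
where $s:\T\to\R$ is a sawtooth, so that $s(r)=r$ modulo $1$. The difference $b-a$ is constant, and therefore after one unit of time $a$ has taken the initial value of $b$. For $a=2^nx^1$ and $b=2^{n+1}x^2$, this motion is a shear flow of amplitude about $2^{-n}$. We smooth the jump of $s$ on a small set and run these shears on time intervals accumulating at $t=0$, so that along most characteristics a single phase is handed from each scale to the next coarser one. A measure-preserving selection would make this phase a function $\theta(x)$ of the starting point. But all Fourier coefficients of $e^{2\pi i\theta}$ would then vanish, which is absurd.

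Several ingredients come from earlier work. Un-mixing from infinitely fine scales at $t=0$ is Depauw's mechanism \cite{Dep03}. Our step is a circle-valued relative of the digit operation in \cite{Pap23}, and as there we pay for continuity with exceptional sets of summable measure. Sawtooth shears of increasing frequency were used for anomalous dissipation in \cite{DEIJ22,EL24,LLT26}, and the choice of polynomially short time steps to gain smoothness in time is found in \cite{EL24}. That a linear shear carries plane waves to plane waves is classical; see \cite[Section 3]{LLT26}, and \cite{Li26} for a related use of slope-one profiles to raise the frequency of a phase.

The profiles in \cite{DEIJ22,EL24,LLT26} are triangle waves. They split a plane wave at every step, and the outcome has to be controlled by Sobolev or Fourier estimates. Here a single oblique shear turns one plane wave into another, exactly, outside a small set. The dynamics thus reduces to the one identity in Lemma~\ref{lem:phase}. The proof of Theorem~\ref{thm:main} needs no mixing estimate, no theory of the transport equation, and not even a uniqueness theorem for ODEs.

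The same identity also gives a stronger conclusion.

\begin{prop}\label{prop:singular}
Let $u$ be the field constructed for Theorem~\ref{thm:main}. Every measurable selection of characteristics of $u$ satisfies $(X_t)_\sharp\Leb^d\perp\Leb^d$ for all $t\in(0,T]$.
\end{prop}

In particular, $u$ has no regular Lagrangian flow in the sense of \cite{Amb04}. The corresponding question was left open in \cite{Pap23} for the field constructed there, about which we make no claim.

\section{An explicit construction with shear flows}\label{sec:construction}

Fix a smooth function $\eta:\R\to[0,1]$ with $\eta=0$ on $(-\infty,1/3]$ and $\eta=1$ on $[2/3,\infty)$. Throughout, $n\geq1$ is an integer and $C$ denotes constants independent of $n$. For $\xi\in\Z^d$ and $x\in\T^d$, the product $\xi\cdot x$ is a well-defined element of $\T$.

\subsection{The shears}
Let $e_1,e_2$ be the first two coordinate vectors of $\R^d$, and set
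\begin{align*}
\xi_n:=\begin{cases}2^ne_1,& n\text{ odd},\\ 2^ne_2,& n\text{ even},\end{cases}
\qquad
m_n:=\xi_{n+1}-\xi_n,
\qquad
w_n:=\frac{\xi_n}{|\xi_n|^2}+\frac{\xi_{n+1}}{|\xi_{n+1}|^2}.
\end{align*}
Since $\xi_n$ and $\xi_{n+1}$ are orthogonal,
\begin{align}\label{eq:vectors}
\xi_n\cdot w_n=1,\qquad m_n\cdot w_n=0,\qquad |m_n|\leq C2^n,\qquad |w_n|\leq C2^{-n}.
\end{align}

Define $s_n:\T\to\R$ by
\begin{align*}
s_n(r):=r\,\eta\big(n^2(1-2|r|)\big),\qquad r\in[-1/2,1/2].
\end{align*}
This function equals $r$ near $0$ and vanishes near $\pm1/2$, so it is smooth on $\T$. It satisfies $|s_n|\leq1$ and $|s_n'|\leq Cn^2$, and $s_n(r)=r$ whenever $|r|\leq(1-n^{-2})/2$.

The $n$-th shear and its exceptional set are
\begin{align*}
v_n(x):=s_n(m_n\cdot x)\,w_n,
\qquad
B_n:=\{x\in\T^d:\ s_n(m_n\cdot x)\neq m_n\cdot x \text{ in }\T\}.
\end{align*}
By \eqref{eq:vectors}, $\dvg v_n=s_n'(m_n\cdot x)\,m_n\cdot w_n=0$. Since $m_n$ is a nonzero integer vector, the map $x\mapsto m_n\cdot x$ sends $\Leb^d$ to the Lebesgue measure on $\T$. Hence the open set $B_n$ satisfies
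\begin{align}\label{eq:bad}
|B_n|\leq n^{-2}.
\end{align}

\subsection{The velocity field}
Let $t_n:=T/n$ and $\tau_n:=t_n-t_{n+1}=T/(n(n+1))$. Define
\begin{align}\label{eq:u}
u(t,x):=\sum_{n\geq1}\chi_n(t)\,v_n(x),
\qquad
\chi_n(t):=\frac1{\tau_n}\,\eta'\Big(\frac{t-t_{n+1}}{\tau_n}\Big).
\end{align}
Each $\chi_n$ has integral $1$ and is supported in $(t_{n+1},t_n)$. Thus $u$ vanishes at $t=0$, is smooth for $t>0$, and is divergence-free at every time.

\begin{lem}\label{lem:regularity}
For all $k\in\N$ and $\alpha\in(0,1)$, we have $u\in C^k([0,T],C^\alpha(\T^d,\R^d))$.
\end{lem}

\begin{proof}
By \eqref{eq:vectors}, $\|v_n\|_\infty\leq C2^{-n}$ and $\|\nabla v_n\|_\infty\leq Cn^2$. The inequality $[v]_{C^\alpha}\leq(2\|v\|_\infty)^{1-\alpha}\|\nabla v\|_\infty^\alpha$ then gives $\|v_n\|_{C^\alpha}\leq Cn^22^{-(1-\alpha)n}$. Moreover $\|\chi_n\|_{C^k}\leq Cn^{2k+2}$. Therefore
\begin{align*}
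\sum_{n\geq1}\|\chi_nv_n\|_{C^k_tC^\alpha_x}\leq C\sum_{n\geq1}n^{2k+4}\,2^{-(1-\alpha)n}<\infty,
\end{align*}
and the series \eqref{eq:u} converges in the Banach space $C^k_tC^\alpha_x$.
\end{proof}

\section{Selections of characteristics}

From now on $u$ is the field \eqref{eq:u}.

\begin{lem}\label{lem:phase}
If $\gamma:[0,T]\to\T^d$ is a characteristic of $u$ and $\gamma(t_n)\notin B_n$, then
\begin{align*}
\xi_n\cdot\gamma(t_n)=\xi_{n+1}\cdot\gamma(t_{n+1})\qquad\text{in }\T.
\end{align*}
\end{lem}

\begin{proof}
On $[t_{n+1},t_n]$ we have $\dot\gamma=\chi_n(t)\,s_n(m_n\cdot\gamma)\,w_n$. As $m_n\cdot w_n=0$, the quantity $r:=m_n\cdot\gamma(t)$ is constant on this interval, and so $\gamma(t_n)=\gamma(t_{n+1})+s_n(r)w_n$. The assumption says that $s_n(r)=r$ in $\T$. Using $\xi_n\cdot w_n=1$, we obtain in $\T$
\[
\xi_n\cdot\gamma(t_n)=\xi_n\cdot\gamma(t_{n+1})+r=(\xi_n+m_n)\cdot\gamma(t_{n+1})=\xi_{n+1}\cdot\gamma(t_{n+1}).\qedhere
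\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Regularity and incompressibility were checked in Section~\ref{sec:construction}. Suppose that $X$ is a measure-preserving selection of characteristics, and put
\begin{align*}
f_n(x):=e^{2\pi i\,\xi_n\cdot X_{t_n}(x)}.
\end{align*}
By Lemma~\ref{lem:phase}, $f_n=f_{n+1}$ almost everywhere outside $X_{t_n}^{-1}(B_n)$. This set has measure $|B_n|\leq n^{-2}$, so $\|f_n-f_{n+1}\|_{L^1}\leq2n^{-2}$. Hence $f_n$ converges in $L^1(\T^d)$ to a function $f$ with $\|f\|_{L^1}=1$.

By \eqref{eq:ODE}, $X_{t_n}(x)\to x$ for almost every $x$. Dominated convergence and the identity $(X_{t_n})_\sharp\Leb^d=\Leb^d$ give, for every $\ell\in\Z^d$,
\begin{align*}
\int_{\T^d}f(x)\,e^{-2\pi i\,\ell\cdot x}\,dx
=\lim_{n\to\infty}\int_{\T^d}f_n(x)\,e^{-2\pi i\,\ell\cdot X_{t_n}(x)}\,dx
=\lim_{n\to\infty}\int_{\T^d}e^{2\pi i(\xi_n-\ell)\cdot y}\,dy=0,
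\end{align*}
because $\xi_n\neq\ell$ for large $n$. All Fourier coefficients of $f$ vanish, so $f=0$, a contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:singular}}
This is a localised form of the preceding argument.

\begin{proof}
Suppose that $\mu:=(X_t)_\sharp\Leb^d$ is not singular for some $t>0$. By the Lebesgue decomposition, there are a Borel set $S$ and a constant $M$ with $\mu(S)>0$ and $\mu|_S\leq M\Leb^d$. Let $\lambda$ be the restriction of $\Leb^d$ to $X_t^{-1}(S)$. Then $\lambda\neq0$ and $(X_t)_\sharp\lambda\leq M\Leb^d$.

Since $u$ is smooth and divergence-free at positive times, its flow $\Phi_n$ from time $t$ to time $t_n$ preserves $\Leb^d$, and $X_{t_n}=\Phi_n\circ X_t$ almost everywhere. Hence
\begin{align*}
(X_{t_n})_\sharp\lambda\leq M\Leb^d\qquad\text{for all }n.
\end{align*}
By \eqref{eq:bad} and the Borel--Cantelli lemma, for $\lambda$-almost every $x$ we have $X_{t_n}(x)\notin B_n$ for all large $n$. By Lemma~\ref{lem:phase}, the sequence $\xi_n\cdot X_{t_n}(x)$ is then eventually equal to some $\theta(x)\in\T$. After a modification on a $\lambda$-null set, $\theta$ is a Borel function on $\T^d$.

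For continuous $F:\T^d\times\T\to[0,\infty)$, dominated convergence yields
\begin{align*}
\int F(x,\theta(x))\,d\lambda(x)
&=\lim_{n\to\infty}\int F(X_{t_n},\xi_n\cdot X_{t_n})\,d\lambda\\
&\leq M\lim_{n\to\infty}\int_{\T^d}F(y,\xi_n\cdot y)\,dy
=M\int F\,d\Leb^{d+1}.
\end{align*}
The last equality holds for every character $F(y,r)=e^{2\pi i(\ell\cdot y+jr)}$, since $\ell+j\xi_n\neq0$ for large $n$ unless $(\ell,j)=0$. It extends to all continuous $F$ by uniform approximation.

Thus $(\mathrm{id},\theta)_\sharp\lambda\leq M\Leb^{d+1}$. The measure on the left is concentrated on the graph of $\theta$, which is $\Leb^{d+1}$-null by Fubini's theorem. This forces $\lambda=0$, a contradiction.
\end{proof}

\begin{thebibliography}{DEIJ22}

\bibitem[Amb04]{Amb04}
Luigi Ambrosio.
\newblock Transport equation and Cauchy problem for BV vector fields.
\newblock {\em Invent. Math.}, 158(2):227--260, 2004.

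\bibitem[DEIJ22]{DEIJ22}
Theodore D. Drivas, Tarek M. Elgindi, Gautam Iyer, and In-Jee Jeong.
\newblock Anomalous dissipation in passive scalar transport.
\newblock {\em Arch. Ration. Mech. Anal.}, 243:1151--1180, 2022.

\bibitem[Dep03]{Dep03}
Nicolas Depauw.
\newblock Non unicit\'e des solutions born\'ees pour un champ de vecteurs BV en dehors d'un hyperplan.
\newblock {\em C. R. Math. Acad. Sci. Paris}, 337(4):249--252, 2003.

\bibitem[DL89]{DL89}
Ronald J. DiPerna and Pierre-Louis Lions.
\newblock Ordinary differential equations, transport theory and Sobolev spaces.
\newblock {\em Invent. Math.}, 98:511--547, 1989.

\bibitem[EL24]{EL24}
Tarek M. Elgindi and Kyle Liss.
\newblock Norm growth, non-uniqueness, and anomalous dissipation in passive scalars.
\newblock {\em Arch. Ration. Mech. Anal.}, 248, 2024. arXiv:2309.08576.

\bibitem[EZ19]{EZ19}
Tarek M. Elgindi and Andrej Zlato\v{s}.
\newblock Universal mixers in all dimensions.
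\newblock {\em Adv. Math.}, 356:106807, 2019.

\bibitem[KN18]{KN18}
Olivier Kneuss and Wladimir Neves.
\newblock On flows generated by vector fields with compact support.
\newblock {\em Port. Math.}, 75(2):121--157, 2018.

\bibitem[Li26]{Li26}
Changhong Li.
\newblock An annular spiral construction for anomalous dissipation in the forced Navier--Stokes equations.
\newblock arXiv:2611.29458, 2026.

\bibitem[LLT26]{LLT26}
Kyle L. Liss, Kunhui Luan, and Changhui Tan.
\newblock Sharpness of the Osgood threshold for anomalous dissipation and non-uniqueness in passive scalar transport.
\newblock arXiv:2611.24784, 2026.

\bibitem[Pap23]{Pap23}
Umberto Pappalettera.
\newblock On measure-preserving selection of solutions of ODEs.
\newblock arXiv:2311.15661, 2023.

\bibitem[Pit26]{Pit26}
Jules Pitcho.
\newblock On the stochastic selection of integral curves of a rough vector field.
\newblock {\em Proc. Edinb. Math. Soc.}, 2026. arXiv:2407.02364.

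\end{thebibliography}

\end{document}
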